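\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumitem,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
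\DeclareMathOperator{\Span}{Span}

\title{On Separation of Variables for Symmetric Spaces of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which Riemannian symmetric spaces, of any rank and possibly reducible, have diagonal or separating coordinates. Diagonal coordinates exist if and only if every de Rham factor has constant curvature; this settles a question of Gauduchon and Moroianu. Separating coordinates exist if and only if every factor is a real or a complex space form, and they are then equivalent to a product of separating coordinates on the factors. We also list all separating coordinates on the complex hyperbolic space $\CC H^n$, for every $n$. Together with the results of Kalnins and Miller for constant curvature, and of Bolsinov, Dullin, Matveev and Nikolayevsky for rank~1, this gives the classification of separating coordinates on all Riemannian symmetric spaces.
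\end{abstract}

\section{Introduction}

A Riemannian symmetric space is locally isometric to a product
\begin{equation}\label{eq:deRham}
M=M_0\times M_1\times\dots\times M_k,
\end{equation}
in which $M_0$ is Euclidean and the other factors are simply connected, irreducible and non-flat. The factors of rank~1 are the spheres $S^n$, the projective spaces $\CC P^n$, $\HH P^n$, $\OO P^2$, and their noncompact duals $H^n$, $\CC H^n$, $\HH H^n$, $\OO H^2$. We consider three local questions about $M$. Are there coordinates in which the metric is diagonal? Are there coordinates in which the Hamilton--Jacobi equation of the geodesic flow separates? If so, what are they?

The table gives the answers, with $n\ge2$ throughout. The entries that refer to Theorems~\ref{th:diag}, \ref{th:sep} and~\ref{th:list} are the results of this paper.

\begin{center}\small
\begin{tabular}{c|c|c|c}
 & diagonal & separable & all separating coordinates\\ \hline
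$\R^n$, $S^n$, $H^n$ & yes & yes & \cite{Kalnins,KM86}\\
$\CC P^n$ & no \cite{GM} & yes & \cite{BDMN,BKW85}\\
$\CC H^2$, $\CC H^3$ & no \cite{BDMN} & yes & \cite{BDMN,BKW83,WOR}\\
$\CC H^n$, $n\ge4$ & no \cite{BDMN} & yes & Theorem~\ref{th:list}\\
other spaces of rank 1 & no \cite{BDMN,GM} & no \cite{BDMN} & ---\\
irreducible, rank $\ge2$ & no (Theorem~\ref{th:diag}) & no (Theorem~\ref{th:sep}) & ---\\
products \eqref{eq:deRham} & iff so for each factor & iff so for each factor & products\\
 & (Theorem~\ref{th:diag}) & (Theorem~\ref{th:sep}) & (Theorem~\ref{th:sep})
\end{tabular}
\end{center}

The classification problem goes back to Eisenhart \cite{Eisenhart}. For Riemannian spaces of constant curvature it was solved by Kalnins and Miller \cite{Kalnins,KM86}. Bolsinov, Konyaev and Matveev \cite{BKM} later described the orthogonal separations in every signature by labelled trees. The work closest to ours is that of Bolsinov, Dullin, Matveev and Nikolayevsky \cite{BDMN}. They proved that the quaternionic and octonionic spaces of rank~1 have no separating coordinates, and that on $\CC P^n$ and $\CC H^n$ exactly $n$ of the separating coordinates are ignorable. This showed that the lists in \cite{BKW83,BKW85,WOR} for $\CC P^n$, $\CC H^2$ and $\CC H^3$ are complete. They left open the spaces of higher rank, and the spaces $\CC H^n$ with $n\ge4$, for which they proposed a computer algebra procedure to be run for each $n$. We solve both problems.

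Diagonal coordinates always exist in dimension~3 \cite{DY}. Gauduchon and Moroianu \cite{GM} ruled them out on $\CC P^n$ and $\HH P^n$; the remaining spaces of rank~1 are treated in \cite{BDMN}, and self-dual K\"ahler surfaces in \cite{Johnson}. In \cite[\S5]{GM} it is asked whether a locally symmetric space with diagonal coordinates is locally conformally flat, and whether such coordinates on a product imply their existence on the factors. Theorem~\ref{th:diag} gives a positive answer to the first question for irreducible spaces (the example $S^2\times S^2$ shows that a restriction is needed), and to the second for all symmetric spaces.

We make no use of Cartan's list in rank $\ge2$, or of a description of quadratic Killing tensors, which is known only for some symmetric spaces \cite{MN}. The idea behind Theorem~\ref{th:sep} is that the polynomial invariants of the holonomy group commute with all Killing tensors. They are therefore functions of the separation constants, and this forces them to be invariant under certain reflections, which is impossible in higher rank. For Theorem~\ref{th:list}, we show that separating coordinates parametrize a hyperplane in a commutative algebra as a product of straight lines. This treats at once all $n+2$ classes of maximal abelian subalgebras of $\mathfrak{su}(n,1)$ found in \cite{ORWZ}.

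\section{Separation of variables}\label{sec:separation}

Let $H=\frac12\sum g^{ij}p_ip_j$ be the Hamiltonian of a Riemannian metric in dimension $N$. Coordinates $x_1,\dots,x_N$ are \emph{separating} if the equation $H(x,\partial W/\partial x)=\mathrm{const}$ has a family of solutions $W=\sum_iW_i(x_i,c_1,\dots,c_N)$ with $\det(\partial^2W/\partial x_i\partial c_j)\ne0$. By Levi-Civita \cite{LC}, this holds if and only if
\begin{equation}\label{eq:LC}
H_{p_i}H_{p_j}H_{x_ix_j}-H_{p_i}H_{x_j}H_{x_ip_j}-H_{x_i}H_{p_j}H_{p_ix_j}+H_{x_i}H_{x_j}H_{p_ip_j}=0\qquad(i\ne j).
\end{equation}
The relations $p=\partial W/\partial x$ turn the parameters $c_j$ into commuting functions of $(x,p)$, the \emph{separation constants}. Two separating systems are \emph{equivalent} if they define the same family of solutions. Everything below is local, and normal forms are taken near a generic point.

We need two known results. The first is the normal form of Benenti \cite{Benenti}; see also \cite{KM81} and \cite[Theorem~1]{BDMN}.

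\begin{theorem}\label{th:ben}
A separating coordinate system on a Riemannian manifold is equivalent to a system $(x_1,\dots,x_m,t_1,\dots,t_r)$, with momenta $(p,\pi)$, of the following kind. The separation constants are $\pi_1,\dots,\pi_r$ and the functions $c_1,\dots,c_m$ determined by
\begin{equation}\label{eq:Stackel}
p_i^2=L_i(x_i,c,\pi):=\sum_{j=1}^mS_{ij}(x_i)c_j-\phi_i(x_i,\pi),\qquad i=1,\dots,m,
\end{equation}
where $(S_{ij})$ is non-singular and $\phi_i$ is a quadratic form in $\pi$. The Hamiltonian is the sum of a linear form in $c$ and a quadratic form in $\pi$, both with constant coefficients. In particular, the separation constants are Killing tensors, and the metric is
\begin{equation}\label{eq:metric}
\sum_{i=1}^m g_{ii}(x)\,dx_i^2+\sum_{a,b=1}^r h_{ab}(x)\,dt_a\,dt_b .
\end{equation}
\end{theorem}

The coordinates $t_a$ are called \emph{ignorable}. Suppose that $L_i'=\partial L_i/\partial x_i$ is proportional to $L_i$, as a function of $(c,\pi)$, for all $x_i$ in an interval. After a reparametrization of $x_i$, the function $L_i$ does not depend on $x_i$. We can then use the $i$-th equation to eliminate one of the $c_j$, and count $x_i$ among the ignorable coordinates. So we may assume that no $L_i'$ is proportional to $L_i$ at any point. We call such a system \emph{normal}. A normal system stays normal under \emph{elementary changes}: renumbering, substitutions $x_i\mapsto f_i(x_i)$, and affine changes of $t$.

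The second result collects what we use about rank~1.

\begin{theorem}[{\cite[Theorems~2--4]{BDMN}; for $\CC P^2$ in (a), \cite{GM}}]\label{th:rank1}
Let $n\ge2$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item The spaces $\CC P^2$ and $\CC H^2$ have no diagonal coordinates.
\item The spaces $\HH P^n$, $\HH H^n$, $\OO P^2$ and $\OO H^2$ have no separating coordinates.
\item For a system as in Theorem~\ref{th:ben} on $\CC P^n$ or $\CC H^n$, one has $m=r=n$. The submanifolds $t=\mathrm{const}$ are open parts of totally real, totally geodesic copies of $\R P^n$ or $H^n$, respectively.
\end{enumerate}
\end{theorem}

Normal systems have the following property, on which Section~\ref{sec:higher} rests.

\begin{lemma}\label{l:even}
Let $F$ be polynomial in the momenta, and suppose that it Poisson commutes with all separation constants of a normal system. Then $F$ is even in each of $p_1,\dots,p_m$.
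\end{lemma}

\begin{proof}
Where $p_1\cdots p_m\ne0$, the level sets of $(c,\pi)$ are Lagrangian, and their tangent spaces are spanned by the Hamiltonian vector fields of the separation constants. So $F$ is locally constant on them. By \eqref{eq:Stackel}, the field $D=2p_i\partial_{x_i}+L_i'\partial_{p_i}$ is tangent to these level sets, and hence $DF=0$.

As a function of the momenta, $L'_i$ is a linear combination of $p_1^2,\dots,p_m^2$ plus a quadratic form in $\pi$. By normality it is not a multiple of $p_i^2$, so $L_i'|_{p_i=0}$ is a nonzero polynomial at every point. The operator $D$ reverses parity in $p_i$, so it annihilates the odd part of $F$. If this part were nonzero, with lowest term $p_i^{\,l}G$, $l\ge1$, then the coefficient of $p_i^{\,l-1}$ would give $l\,G\,L_i'|_{p_i=0}=0$, a contradiction.
\end{proof}

\section{Nonexistence of diagonal coordinates}\label{sec:diag}

For an irreducible non-flat symmetric space $G/K$ we write $\fg=\fk\oplus\fp$ and identify $\fp$ with the tangent space at a point. The algebra $\fk=[\fp,\fp]$ acts on $\fp$ faithfully and irreducibly, and $R(X,Y)=-\ad[X,Y]$; see \cite{Helgason}. By the \emph{rank} of an element of $\fk$ we mean its rank as an operator on $\fp$.

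\begin{theorem}\label{th:diag}
A Riemannian symmetric space has local coordinates in which the metric is diagonal if and only if each factor in \eqref{eq:deRham} has constant curvature.
\end{theorem}

\begin{proof}
Spaces of constant curvature have diagonal coordinates, and so do their products. Conversely, let $e_1,\dots,e_N$ be the orthonormal frame of a diagonal coordinate system. Then $\ip{R(e_i,e_j)e_k}{e_l}=0$ for pairwise distinct indices \cite{DY,GM}. Thus $R(e_i,e_j)$ maps $\sigma^\perp$ to $\sigma=\Span(e_i,e_j)$, and its image lies in $\sigma+R(e_i,e_j)\sigma$. So its rank is at most~4, and if the rank is~4, then the image contains $\sigma$.

Suppose that a factor $G/K$ has non-constant curvature. Call a plane $\sigma=\Span(X,Y)\subset\fp$ \emph{special} if $[X,Y]$ has rank~4 and maps $\sigma^\perp\cap\fp$ to $\sigma$. Let $f_i$ be the orthogonal projection of $e_i$ to $\fp$, so that $\sum f_i\otimes f_i=\mathrm{Id}_\fp$. The restriction of $R(e_i,e_j)$ to $\fp$ is $-\ad[f_i,f_j]$. Hence, for all $i\ne j$,
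\begin{equation}\label{eq:alt}
\text{either $[f_i,f_j]$ has rank 0 or 2, or $e_i,e_j$ lie in $\fp$ and span a special plane.}
\end{equation}
This condition is insensitive to the sign of the curvature. In drawing algebraic consequences from it, we may therefore assume that $G$ is compact. We extend the metric on $\fp$ to an invariant inner product on $\fg$. The sectional curvature of an orthonormal pair $X,Y$ is then $|[X,Y]|^2$, and we denote the Einstein constant by $\Ric>0$.

\begin{lemma}\label{l:rank2}
If $\fk$ contains an element of rank~2, then $G/K=\CC P^n$ with $n\ge2$.
\end{lemma}

\begin{proof}
Let $\fw$ and $\fn$ be the image and the kernel in $\fp$ of such an element $A$. The automorphisms $\exp(t\ad A)$ rotate $\fw$ and fix $\fn$. One of them, say $\iota$, equals $-1$ on $\fw$. Put $\fz=\{Z\in\fn\mid[\fw,Z]=0\}$. The space $[\fw,\fw]+[\fn,\fn]$ is fixed by $\iota$, so it preserves $\fw$, $\fn$, and hence $\fz$. The space $[[\fw,\fn],\fz]$ lies in $\fw$, as one sees by applying $\iota$, and is orthogonal to $\fw$ by the definition of $\fz$. So $\fz$ is $\fk$-invariant, and $\fz=0$.

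Let $0\ne X\in\fw$ commute with $Y+Z$, where $Y\in\fw$ and $Z\in\fn$. Applying $\iota$ gives $[X,Y]=[X,Z]=0$. Then $\ip{[A,X]}{Y}=\ip{A}{[X,Y]}=0$, so $Y\in\R X$. Rotating $X$ gives $Z\in\fz=0$. Thus $G/K$ has rank~1. It contains the Lie triple system $\fn$ of codimension~2. Proper totally geodesic submanifolds of $\HH P^n$, $n\ge2$, and of $\OO P^2$ have codimension at least~4 by \cite[Theorem~1]{Wolf}, and spheres have been excluded.
\end{proof}

\begin{lemma}\label{l:rank4}
Suppose that $\fk$ has no element of rank~2, and that orthonormal vectors $X,Y$ span a special plane. Then $\dim\fp=5$ and $|[X,Y]|^2\le\frac16\Ric$.
\end{lemma}

\begin{proof}
Put $A=[X,Y]$, and let $\ft\ni A$ be a maximal abelian subalgebra of $\fk$. We regard the weights of $\ft$ on $\fk^\CC$ and $\fp^\CC$ as vectors in $\ft$. If $E$ is a vector of weight $\nu\ne0$ in either space, then $[E,\bar E]$ lies in $\fk^\CC$ and commutes with $\ft$. It therefore lies in $\ft^\CC$ and is a nonzero multiple of $\nu$, so $E,\bar E$ generate a copy of $\mathfrak{sl}_2$. For any weight $\mu$, it follows that
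\begin{equation}\label{eq:string}
l=2\ip{\mu}{\nu}/|\nu|^2\ \text{ is an integer, and $\mu-j\nu$ is a weight for $1\le j\le l$.}
\end{equation}
The corresponding weight vectors are obtained by applying $(\ad\bar E)^j$.

The image $\fw=[A,\fp]$ contains $X,Y$ and is $\ft$-invariant. It is the orthogonal sum of two planes on which $T\in\ft$ acts as $\ip{\alpha}{T}J_1$ and $\ip{\beta}{T}J_2$. Here $J_1,J_2$ are rotations of these planes by a right angle, extended by zero. We can assume that $a=\ip{\alpha}{A}$ and $b=\ip{\beta}{A}$ satisfy $0<a\le b$. All weights of $\fw^\perp\subset\fp$ are orthogonal to $A$.

Let $\omega_s=\ip{J_sX}{Y}$. From $\ip{T}{A}=\ip{[T,X]}{Y}$ we get $A=\omega_1\alpha+\omega_2\beta$. The Hodge star of $\fw$ interchanges the area forms of the two planes. So the 2-form $aJ_1+bJ_2$ takes the value $a\omega_2+b\omega_1$ on the orthogonal complement of $\Span(X,Y)$ in $\fw$, and this value is zero because the plane is special. Hence, for some $\tau$,
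\[
(\omega_1,\omega_2)=\tau(-a,b),\qquad A=\tau(b\beta-a\alpha),\qquad |A|^2=\tau(b^2-a^2).
\]
Thus $a<b$ and $\tau>0$, and $\ip{\alpha}{A}>0$ gives $\ip{\alpha}{\beta}>0$. By \eqref{eq:string}, $\beta-\alpha$ is a root of $\fk$.

We claim that every weight $\mu$ of $\fw^\perp$ is orthogonal to $\alpha$ and $\beta$. If not, after changing the sign of $\mu$ we have $b\ip{\mu}{\beta}=a\ip{\mu}{\alpha}>0$, so $\ip{\mu}{\alpha-\beta}>0$. Then $\mu+\beta-\alpha$ is a weight of $\fp$. Its inner product with $A$ is $b-a\in(0,b)$, so it equals $\alpha$. Thus $b=2a$ and $\mu=2\alpha-\beta$, and $\mu\perp A$ reads $5\ip{\alpha}{\beta}=2|\alpha|^2+2|\beta|^2$. The positive integers $l=2\ip{\alpha}{\beta}/|\alpha|^2$ and $l'=2\ip{\alpha}{\beta}/|\beta|^2$ then satisfy $4/l+4/l'=5$, so $\{l,l'\}=\{1,4\}$. Hence $\alpha$ and $\beta$ are proportional, $\beta=2\alpha$, and $\mu=0$. This contradiction proves the claim.

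If $\alpha,\beta$ were independent, a nonzero element of their span orthogonal to $\alpha$ would have rank~2. So $\beta=(b/a)\alpha$, and integrality gives $b=2a$. In particular, $\alpha$ is a root of $\fk$, and every weight of $\fp$ is parallel or orthogonal to $\alpha$. Let $\delta$ be a root of $\fk$ with $\ip{\delta}{\alpha}>0$. By \eqref{eq:string}, both $2\alpha-\delta$ and $2\alpha-2\delta$ are weights of $\fp$. They cannot both be orthogonal to $\alpha$, so $\delta$ is parallel to $\alpha$. Therefore $\pm\alpha$ are the roots of an ideal $\mathfrak{so}(3)\subset\fk$. Its nonzero weights on $\fp$ are $\pm\alpha,\pm2\alpha$, each of multiplicity one. Its fixed subspace is $\fk$-invariant, and so is zero. Hence $\dim\fp=5$. By faithfulness, $\ft=\R\alpha$ and $\fk=\mathfrak{so}(3)$.

For an orthonormal basis $T_1,T_2,T_3$ of $\fk$ we now have $5\Ric=-\sum_s\operatorname{tr}(\ad T_s|_\fp)^2=30|\alpha|^2$. On the other hand, $A=3\tau a\,\alpha$, and $3\tau a=\ip{(J_2-J_1)X}{Y}\le1$. So $|A|^2\le|\alpha|^2=\frac16\Ric$.
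\end{proof}

Suppose first that $\fk$ has no element of rank~2. Choose $i,j$ with $[f_i,f_j]\ne0$. By \eqref{eq:alt} and Lemma~\ref{l:rank4}, $e_i\in\fp$ and $\dim\fp=5$. In the sum $\Ric=\sum_l|[e_i,f_l]|^2$, a term can be nonzero only if $e_l\in\fp$ and $l\ne i$. So there are at most four nonzero terms, each at most $\frac16\Ric$, a contradiction.

By Lemma~\ref{l:rank2}, it remains to consider $\CC P^n$, $n\ge2$. For orthonormal $X,Y\in\fp$ with $\omega=\ip{JX}{Y}$, the operator $R(X,Y)$ is a fixed nonzero multiple of
\[
X\wedge Y+JX\wedge JY+2\omega J,\qquad\text{where }(X\wedge Y)Z=\ip XZY-\ip YZX.
\]
This complex linear operator has eigenvalues $\ri(3\omega\pm1)$ and $2\ri\omega$, the last taken $n-2$ times. So its real rank is never~0, and is~2 only if $n=2$ and $\omega^2=\frac19$.

If $n\ge3$, there are no special planes. Indeed, evaluating the 2-form above on $Z,JZ$ with $Z\perp\CC X+\CC Y$ would give $\omega=0$, and then its value on $JX,JY$ is~1. This contradicts \eqref{eq:alt}.

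If $n=2$, the value of the 2-form on the plane orthogonal to $X,Y$ is $3\omega^2-1$, as in \cite[Proposition~3.2]{GM}. So special planes have $\omega^2=\frac13$, and by \eqref{eq:alt} every plane $\Span(f_i,f_j)$ has $\omega^2\in\{\frac19,\frac13\}$. But $\sum f_i\otimes f_i=\mathrm{Id}_\fp$ implies
\[
\sum_{i<j}\ip{Jf_i}{f_j}^2=2,\qquad \sum_{i<j}\bigl(|f_i|^2|f_j|^2-\ip{f_i}{f_j}^2\bigr)=6 .
\]
The weighted mean of $\omega^2$ over these planes is thus $\frac13$, and the value $\frac19$ does not occur. By \eqref{eq:alt}, each $e_i$ is at every point either tangent or orthogonal to our factor. Four of the coordinates then form a diagonal system on $\CC P^2$ or $\CC H^2$, contrary to Theorem~\ref{th:rank1}(a).
\end{proof}

\section{Nonexistence of separating coordinates in higher rank}\label{sec:higher}

\begin{theorem}\label{th:sep}
A Riemannian symmetric space has local separating coordinates if and only if each non-flat factor in \eqref{eq:deRham} is, up to scale, one of $S^n$, $H^n$, $\CC P^n$, $\CC H^n$. Moreover, after a linear change of the ignorable coordinates, every normal separating system is a product of separating systems on $M_0,\dots,M_k$.
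\end{theorem}

\begin{proof}
By \eqref{eq:LC}, a product of coordinate systems on a Riemannian product is separating if and only if each of them is. The listed spaces have separating coordinates (for the complex ones see also Theorem~\ref{th:list}), so the condition is sufficient.

For the converse, write $M_a=G_a/K_a$ for $a\ge1$ and $T_oM=\fp_0\oplus\dots\oplus\fp_k$, where $o$ is an arbitrary point of the chart. A $K_a$-invariant polynomial $I$ on $\fp_a$, $a\ge1$, defines by projection and parallel transport a function on $TM\cong T^*M$, which we also denote by $I$. We use the fact that Killing tensors are constant along flats in the directions of the non-flat factors. For compact spaces this holds because the maximal flats are tori, and the general case can be reduced to the compact one by \cite[Theorems~1 and~2]{MN}. We give a local argument.

\begin{lemma}\label{l:central}
The function $I$ Poisson commutes with every local Killing tensor of $M$.
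\end{lemma}

\begin{proof}
Since $I$ is parallel, its Hamiltonian vector field at $X\in T_oM$ is the horizontal lift of $Y=\operatorname{grad}I(X)\in\fp_a$. We must therefore show that $(\nabla_YF)(X,\dots,X)=0$ for every Killing tensor $F$. Invariance of $I$ gives $Y\perp[\fk_a,X]$, so $[X,Y]=0$. Hence $X,Y$ are tangent to a flat, totally geodesic submanifold $\Pi$. The Killing field $Y\in\fg_a$ restricts to a parallel field on $\Pi$, and its Lie derivative $\mathcal L_Y$ agrees with $\nabla_Y$ at $o$.

The germs at $o$ of covariant Killing tensors of a given order form a finite-dimensional module over the semisimple algebra $\fg_a$. As $\ad Y$ is semisimple, $\mathcal L_Y$ is semisimple on this module, and hence on the space of restrictions of its elements to $\Pi$. These restrictions are Killing tensors of a Euclidean space, so their Cartesian components are polynomials, and $\mathcal L_Y$ acts on them nilpotently. It therefore acts as zero.
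\end{proof}

Take a normal separating system, and let $e$ be the unit vector at $o$ in the direction of some $\partial_{x_i}$. By \eqref{eq:metric}, the map $p_i\mapsto-p_i$ is the orthogonal reflection $\mathsf s_e$ along $e$. By Lemmas~\ref{l:even} and~\ref{l:central}, it preserves all the polynomials $I$. In particular, it preserves the squared length of the projection to each $\fp_a$, so $e$ lies in one of $\fp_0,\dots,\fp_k$.

Suppose that $e\in\fp_a$ with $a\ge1$. We claim that $M_a$ has rank~1. The invariant polynomials of a compact group separate its orbits. Hence $\mathsf s_e$, and with it every $\mathsf s_v$ for $v\in K_ae$, maps each $K_a$-orbit in $\fp_a$ to itself. Let $\fa\subset\fp_a$ be a maximal abelian subspace and let $X\in\fa$ be regular, so that $\fa$ is the normal space to the orbit $K_aX$ at $X$. By Kostant's convexity theorem \cite{Kostant}, the orthogonal projection of $K_ae$ to $\fa$ is the convex hull of the Weyl group orbit $K_ae\cap\fa$. The Weyl group is irreducible, so this hull is a neighbourhood of zero. If $\dim\fa\ge2$, we can thus choose $v\in K_ae$ whose projection to $\fa$ is orthogonal to $X$ and has length strictly between 0 and~1. Then $\mathsf s_v$ fixes $X$ and preserves its orbit, so it preserves $\fa$. This requires $v\in\fa$ or $v\perp\fa$, a contradiction.

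We have shown that each $\partial_{x_i}$ is tangent to a single factor, which is Euclidean or of rank~1. So the orthogonal distribution, spanned by the $\partial_{t_b}$, is preserved by the projections to the factors. Let $V$ be the component of some $\partial_{t_b}$ along one factor. The isometry algebra of $M$ is the direct sum of those of the factors, so $V$ is a Killing field commuting with all $\partial_{t_c}$. Hence $V=\sum_cv_c(x)\partial_{t_c}$. The mixed components of the Killing equation for \eqref{eq:metric} give $\sum_ch_{cd}\,\partial_{x_i}v_c=0$, so the $v_c$ are constant.

After a linear change of $t$, every coordinate vector field is therefore tangent to a single factor. The coordinate system is then a product of systems on the factors, each of which is separating. A factor carrying only ignorable coordinates is flat. So every $M_a$ with $a\ge1$ has rank~1, and Theorem~\ref{th:rank1}(b) completes the proof.
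\end{proof}

\section{All separating coordinates on \texorpdfstring{$\CC P^n$ and $\CC H^n$}{CPn and CHn}}\label{sec:list}

We use the labelled trees by which \cite{BKM} describes separation on real space forms. Divide $\{1,\dots,n\}$ into non-empty blocks, and let the blocks be the vertices of a rooted tree with root $v_0$. Write $n_v$ for the size of the block $v$. Each $v\ne v_0$ has a parent $\hat v$ and carries a \emph{label} $\lambda_v\in\R$. Real polynomials $P_v(s)=a_vs^{n_v+1}+\cdots$ of degree at most $n_v+1$, one for each vertex, are called \emph{$\kappa$-admissible} if
\begin{enumerate}[label=(\roman*)]
\item $a_{v_0}=-\kappa$;
\item $P_{\hat v}(\lambda_v)=0$ and $a_v=P'_{\hat v}(\lambda_v)$ for every $v\ne v_0$;
\item $P'_u(\lambda)=0$ whenever two different children of $u$ have the same label $\lambda$.
\end{enumerate}
Define
\[
\chi_v(s)=\prod_{i\in v}(s-x_i),\qquad \rho_{v_0}=1,\qquad\rho_v=\rho_{\hat v}\,\chi_{\hat v}(\lambda_v),\qquad \Delta_i=\rho_v\,\chi_v'(x_i)\quad(i\in v).
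\]
We work where all $\Delta_i\ne0$. Take $n$ further coordinates $t_{v,l}$, $0\le l<n_v$, with momenta $\pi_{v,l}$, and put
\[
q_v(s)=q_{\hat v}(\lambda_v)\,s^{n_v}+\sum_{l=0}^{n_v-1}\pi_{v,l}\,s^l,
\]
where the first term is omitted for $v=v_0$. Consider the Hamiltonian
\begin{equation}\label{eq:H}
2H=\sum_v\sum_{i\in v}\frac1{\Delta_i}\left(P_v(x_i)\,p_i^2+\frac{q_v(x_i)^2}{P_v(x_i)}\right)
\end{equation}
on a domain where $P_v(x_i)/\Delta_i>0$ for all $v$ and all $i\in v$.

\begin{theorem}\label{th:list}
Let $M$ be $\CC P^n$ or $\CC H^n$, $n\ge2$, with holomorphic sectional curvature $\kappa=4$ or $\kappa=-4$, respectively.
\begin{enumerate}[label=\emph{(\alph*)}]
\item For every labelled tree with $\kappa$-admissible polynomials, the metric defined by \eqref{eq:H} is locally isometric to $M$, and the coordinates $(x,t)$ are separating.
\item Every normal separating system on $M$ can be brought to this form by elementary changes.
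\item The coordinates $x_i$ in \emph{(b)} are unique up to renumbering and one affine substitution for each block, applied to all its coordinates. They determine the tree, the labels and the polynomials.
\end{enumerate}
\end{theorem}

For $\CC P^n$, this is a closed form of the classification in \cite{BDMN,BKW85}. A tree with one vertex gives the known orthotoric form of the metric \cite{ACG1}; compare also \cite{Schumm}. Toric K\"ahler metrics whose moment map is affine in each separate coordinate, as it is below, are studied in \cite{ACG2,Pucek}. The main point here is the completeness of the list.

\begin{proof}
We begin with a computation used in both directions. Fix a labelled tree and arbitrary nowhere zero functions $F_i(x_i)$. Let
\begin{equation}\label{eq:g}
g=\sum_i\frac{\Delta_i}{F_i(x_i)}\,dx_i^2,\qquad B(f,f')=g^{-1}(df,df')+\kappa ff'.
\end{equation}
For the moment, $\kappa$ is any real number and $g$ may have any signature. Let $\cE$ be the space of functions spanned by the coefficients of all the polynomials $\rho_v\chi_v(s)$.

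\begin{lemma}\label{l:B}
We have $B(\cE,\cE)\subset\cE$ if and only if there are $\kappa$-admissible polynomials with $F_i=P_v$ for all $i\in v$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. Write $\chi=\chi_{v_0}$ and $d=n_{v_0}$. Let $\cE_0$ be the span of the coefficients of $\chi$. For a child $v$ of the root, let $\cE_v$ and $g_v$ be the space and the metric constructed from the subtree with root $v$. Then
\[
\cE=\cE_0+\sum_v\chi(\lambda_v)\,\cE_v,\qquad g^{-1}=\sum_{i\in v_0}\frac{F_i(x_i)}{\chi'(x_i)}\,\partial_i^2+\sum_v\frac{g_v^{-1}}{\chi(\lambda_v)} .
\]
An element of $\cE$ depending only on the root variables lies in $\cE_0$. So a necessary condition is $B(\cE_0,\cE_0)\subset\cE_0$.

If this holds, then $Q(s,x)=B(\chi(s),\chi(s))$ is a polynomial, symmetric in the root variables, and $Q(x_i,x)=F_i(x_i)\chi'(x_i)$. Differentiating once in each root variable other than $x_i$ shows that the $F_i$, $i\in v_0$, are one and the same polynomial $P$. For $\sigma=\sum_{i\in v_0}x_i$ we have $B(\sigma,\sigma)=\sum_iP(x_i)/\chi'(x_i)+\kappa\sigma^2$. The sum $\sum_ix_i^l/\chi'(x_i)$ is the complete homogeneous symmetric polynomial of degree $l-d+1$. Since $B(\sigma,\sigma)$ must be affine in each variable, we get $\deg P\le d+1$ and (i).

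Conversely, for such a $P$, the residue theorem applied to $P(z)/\bigl(\chi(z)(z-s)(z-s')\bigr)$ gives
\begin{equation}\label{eq:Bezout}
B(\chi(s),\chi(s'))=\frac{P(s')\chi(s)-P(s)\chi(s')}{s-s'}\in\cE_0 .
\end{equation}
Now let $f\in\cE_v$ be non-constant. By \eqref{eq:Bezout}, the function $B(\chi(\lambda_v)f,\chi(s))=fB(\chi(\lambda_v),\chi(s))$ lies in $\cE$ for all $s$ if and only if $P(\lambda_v)=0$. Assume this for all children. Then $B(\chi(\lambda_v),\chi(\lambda_u))$ is zero if $\lambda_u\ne\lambda_v$, and is $-P'(\lambda_v)\chi(\lambda_v)$ if $\lambda_u=\lambda_v$. For $u\ne v$ and non-constant $f'\in\cE_u$, the function
\[
B(\chi(\lambda_v)f,\chi(\lambda_u)f')=ff'B(\chi(\lambda_v),\chi(\lambda_u))
\]
lies in $\cE$ only if it vanishes. This is (iii) at the root. Finally, for $f,f'\in\cE_v$,
\[
B(\chi(\lambda_v)f,\chi(\lambda_v)f')=\chi(\lambda_v)\bigl(g_v^{-1}(df,df')-P'(\lambda_v)ff'\bigr).
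\]
By induction, these functions lie in $\cE$ if and only if the subtree is admissible with $-P'(\lambda_v)$ in place of $\kappa$.
\end{proof}

Let $\mu_{v,l}$, $0\le l<n_v$, be the coefficient of $s^l$ in $\rho_v\chi_v(s)$. We abbreviate the pairs $(v,l)$ to single indices $a,b,\dots$. Since $\rho_v$ is a value of the polynomial of the parent, the $\mu_a$ and the constant 1 span $\cE$. If a tangent vector $Z$ satisfies $Z\mu_a=\pi_a$ for all $a$, then induction from the root gives $Z(\rho_v\chi_v(s))=q_v(s)$. Putting $s=x_i$, we obtain
\begin{equation}\label{eq:Z}
Zx_i=-q_v(x_i)/\Delta_i\qquad(i\in v).
\end{equation}
So $Z$ is determined by $\pi$, and the $\mu_a$ are local coordinates. Put $h_{ab}=g^{-1}(d\mu_a,d\mu_b)$, with inverse matrix $h^{ab}$. Then $\sum h^{ab}\pi_a\pi_b=g(Z,Z)$. By \eqref{eq:Z}, when $F_i=P_v$, the function \eqref{eq:H} is the Hamiltonian of the metric
\begin{equation}\label{eq:toric}
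g+\sum h_{ab}\,dt_a\,dt_b,\qquad h_{ab}=g^{-1}(d\mu_a,d\mu_b).
\end{equation}

\medskip\noindent\emph{Proof of} (a).
For constant $\pi$, the 1-form $\sum\pi_ah^{ab}d\mu_b=g(Z,\cdot)=-\sum q_v(x_i)\,dx_i/P_v(x_i)$ is closed. So $\sum_bh^{ab}d\mu_b=d\zeta_a$ for some local coordinates $\zeta_a$. The symmetric matrix $h_{ab}=\partial\mu_a/\partial\zeta_b$ is the Hessian of a function $\Phi(\zeta)$, and \eqref{eq:toric} equals $\sum\Phi_{ab}(d\zeta_ad\zeta_b+dt_adt_b)$. This is a K\"ahler metric with holomorphic coordinates $\zeta_a+\ri t_a$ and Hermitian components $\frac12h_{ab}$. Using $\partial/\partial\zeta_b=\sum_eh_{be}\,\partial/\partial\mu_e$, we find its curvature:
\[
8R_{a\bar bc\bar d}=-\Phi_{abcd}+\sum_{e,f}h^{ef}\Phi_{ace}\Phi_{bdf}=-\sum_{e,f}h_{be}h_{df}\frac{\partial^2h_{ac}}{\partial\mu_e\partial\mu_f}=\kappa\,(h_{ab}h_{cd}+h_{ad}h_{cb}).
\]
The last equality holds because $h_{ac}+\kappa\mu_a\mu_c$ is affine in $\mu$, by Lemma~\ref{l:B}. Thus the holomorphic sectional curvature is the constant $\kappa$.

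For separation we use the St\"ackel matrix of \cite{BKM}. Define the $n$ coefficients of polynomials $C_v(s)=c_vs^{n_v-1}+\cdots$ by
\[
P_v(x_i)\,p_i^2+\frac{q_v(x_i)^2}{P_v(x_i)}=C_v(x_i)+\sum_{u:\,\hat u=v}\frac{c_u}{x_i-\lambda_u}\qquad(i\in v).
\]
This system is block triangular with Vandermonde blocks, so it is non-singular and has the form \eqref{eq:Stackel}. Dividing by $\Delta_i$ and summing over $i\in v$ gives $c_v/\rho_v-\sum_{\hat u=v}c_u/\rho_u$ on the right. Summing over $v$ gives $2H=c_{v_0}$. So the coordinates are separating.

\medskip\noindent\emph{Proof of} (b).
\emph{Step 1: a commutative algebra.} Write $\kappa=4\ve$. Let $V=\R^{n+1}$ carry the form $\ip yy=\ve y_0^2+y_1^2+\dots+y_n^2$, so that $M=\{z\in V^\CC\mid\ip{z}{\bar z}=\ve\}/S^1$. By Theorem~\ref{th:rank1}(c), we may identify a leaf $\Sigma=\{t=\mathrm{const}\}$ with an open part of the real quadric $\ip yy=\ve$. Let $g=\sum g_{ii}dx_i^2$ now denote its metric.

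The $n$ fields $\partial_{t_a}$ come from commuting traceless operators $C_a+\ri A_a$, with $C_a$ real skew-adjoint and $A_a$ real self-adjoint. Orthogonality to $\Sigma$ gives $C_ay=0$ on $\Sigma$, so $C_a=0$; such representatives are also used in \cite{ORW}. Put $\cA=\Span(\mathrm{Id},A_1,\dots,A_n)$ and fix $o\in\Sigma$. The fields are independent at $o$, so $\cA o=V$. An operator commuting with $\cA$ is thus determined by its value at $o$, and belongs to $\cA$. Hence $\cA$ is a commutative algebra.

Identify $\cA$ with $V$ by $a\mapsto ao$. Then $o=1$ and $\ip ab=\theta(ab)$, where $\theta(a)=\ip a1$. Points $y\in\Sigma$ near $o$ are invertible, and $w=y^2$ parametrizes an open part of the hyperplane $\theta(w)=\ve$. The gradient on $\Sigma$ of $f_a=\frac12\theta(aw)$ is $ay-\ve\theta(aw)y$, and the Killing field of $\ri a$ is $\ri$ times this vector. So the inner products of the Killing fields are
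\begin{equation}\label{eq:h}
h(a,b)=g^{-1}(df_a,df_b)=\theta(abw)-\ve\,\theta(aw)\theta(bw)=2f_{ab}-\kappa f_af_b .
\end{equation}
In particular, the $(n+1)$-dimensional space $\cE'=\{f_a\mid a\in\cA\}$ is closed under $B(f,f')=g^{-1}(df,df')+\kappa ff'$.

\smallskip
\emph{Step 2: $w$ is a product of straight lines.} The momenta $\pi$ belong to $(\cA/\R1)^*\cong\ker\theta$. For $\pi\in\ker\theta$, formula \eqref{eq:h} gives $h(\pi w^{-1},b)=\theta(\pi b)$. Hence $h^{-1}(\pi,\pi')=\theta(\pi\pi'y^{-2})$.

The products $\pi\pi'$ span $\cA$. Indeed, if $a$ is orthogonal to all of them, then $a\ker\theta\subset\R1$. As $n\ge2$, the element $a$ is not invertible, so $a\ker\theta=0$. Then $a$ is orthogonal to $\ker\theta$, so $a\in\R1$, and $a=0$.

For $i\ne j$ put $\Gamma_{ij}=\partial_j\log g_{ii}$. For the metric \eqref{eq:metric}, equations \eqref{eq:LC} say that $\partial_i\partial_j+\Gamma_{ij}\partial_i+\Gamma_{ji}\partial_j$ annihilates $H$. It therefore annihilates $h^{-1}(\pi,\pi')$, and so the $\cA$-valued function $y^{-2}$. The Gauss formula for the quadric reads $2\partial_i\partial_jy=\Gamma_{ij}\partial_iy+\Gamma_{ji}\partial_jy$. Combining the two gives $y\,\partial_i\partial_jy=\partial_iy\,\partial_jy$. It follows that
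\begin{equation}\label{eq:w}
\partial_i\partial_j\log w=0,\qquad \partial_i\partial_jw=\Gamma_{ij}\,\partial_iw+\Gamma_{ji}\,\partial_jw\qquad(i\ne j).
\end{equation}
Thus $w=\prod_iw_i(x_i)$, where $w_i$ is the restriction of $w$ to the $i$-th coordinate line through $o$. Put $b_i=\partial_iw(o)$, so that $1,b_1,\dots,b_n$ is an orthogonal basis of $\cA$. Restricting the identity $\theta(w)=\ve$ and its $x_j$-derivative to the $i$-th line gives $\theta(w_i)=\ve$ and $\theta(w_ib_j)=0$ for $j\ne i$. So $w_i-1$ is a multiple of $b_i$. In suitable coordinates $z_i=z_i(x_i)$ we obtain
\begin{equation}\label{eq:lines}
w=\prod_i(1+z_ib_i),\qquad b_ib_j=\gamma_{ij}b_i+\gamma_{ji}b_j\quad(i\ne j),
\end{equation}
where the second formula is \eqref{eq:w} at $o$, with $\gamma_{ij}=\Gamma_{ij}(o)$. Expanding the product gives
\begin{equation}\label{eq:m}
w=1+\sum_km_kb_k,\qquad m_k=z_k\prod_{j\ne k}(1+\gamma_{kj}z_j),\qquad\cE'=\Span(1,m_1,\dots,m_n).
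\end{equation}

\smallskip
\emph{Step 3: the tree.} For distinct $i,j,k$, the coefficient of $b_k$ in $(b_kb_i)b_j=(b_ib_j)b_k$ gives
\begin{equation}\label{eq:assoc}
\gamma_{ki}\gamma_{kj}=\gamma_{ij}\gamma_{ki}+\gamma_{ji}\gamma_{kj}.
\end{equation}
Write $j\preceq i$ if $j=i$ or $\gamma_{ij}\ne0$. By \eqref{eq:assoc}, this relation is transitive, and any two predecessors of an index are comparable. So its equivalence classes are the vertices of a rooted forest, in which predecessors are closer to the root. If $i$ and $j$ belonged to different trees, then $m_i$ and $m_j$ would depend on disjoint sets of variables, and $\kappa m_im_j=B(m_i,m_j)$ would lie in $\cE'$. This is impossible, since no $m_k$ depends on both $z_i$ and $z_j$. So there is only one tree.

Fix a block $u$ and an index $l\in u$. Multiplying $b_j$ by a constant, and dividing $z_j$ by it, multiplies all $\gamma_{ij}$ by that constant and leaves the other coefficients unchanged. So we can arrange that $\gamma_{lj}=-\gamma_{jl}$ for $j\in u\setminus\{l\}$, independently in each block. Put $\xi^u_l=0$, and $\xi^u_k=1/\gamma_{kl}$ for all other $k\succeq l$. Then \eqref{eq:assoc} with $i=l$ gives
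\[
1/\gamma_{kj}=\xi_k^u-\xi_j^u\qquad(j\in u,\ k\succeq j,\ k\ne j).
\]
Let $v$ be a child of $u$, let $i\in v$, and let $k\succeq i$, $k\ne i$. Since $\gamma_{li}=0$, equation \eqref{eq:assoc} with $j=l$ gives $\gamma_{kl}=\gamma_{il}$. Thus $\xi_k^u$ takes a single value on the subtree with root $v$. We take this value as the label $\lambda_v$.

Now choose the coordinates $x_j=\xi^u_j-z_j$ for $j\in u$. Then $1+\gamma_{kj}z_j=(\xi^u_k-x_j)/(\xi^u_k-\xi^u_j)$ whenever $j\preceq k$, $j\ne k$. By \eqref{eq:m}, for $k\in v$ the function $m_k$ is a nonzero constant multiple of $\rho_v\chi_v(\xi_k^v)$. Hence $\cE'\subset\cE$, and $\cE'=\cE$ by dimension.

\smallskip
\emph{Step 4: the metric.} The second equation in \eqref{eq:w} is unaffected by reparametrizing the coordinates, and it holds for every $f\in\cE$ in place of $w$. Since $\cE$ contains a coordinate system, this determines the $\Gamma_{ij}$. The products $\rho_v\chi_v(s)$ satisfy that equation with
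\begin{equation}\label{eq:Gamma}
\Gamma_{ij}=\begin{cases}1/(x_j-x_i)&\text{if $i$ and $j$ lie in the same block},\\ 1/(x_j-\lambda_u)&\text{if $j\in\hat u$ and $i$ lies in the subtree with root $u$},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In all cases $\Gamma_{ij}=\partial_j\log|\Delta_i|$. So $\Delta_i/g_{ii}$ depends on $x_i$ only, and $g$ has the form \eqref{eq:g}. By \eqref{eq:h} and Lemma~\ref{l:B}, the $F_i$ are $\kappa$-admissible polynomials. Finally, after a linear change of $t$, the fields $\partial_{t_{v,l}}$ correspond to the basis $\mu_{v,l}$ of $\cE$ modulo constants. By \eqref{eq:h}, the metric of $M$ is then \eqref{eq:toric}.

\medskip\noindent\emph{Proof of} (c).
In any presentation \eqref{eq:H}, the K\"ahler form is $\pm\sum d\mu_a\wedge dt_a$. So $\cE$ is the space of Hamiltonians of the constant linear combinations of the $\partial_{t_a}$, and is preserved by elementary changes. Its restriction to an $x_i$-line consists of the affine functions of $x_i$. Hence each $x_i$ is unique up to an affine substitution. Formula \eqref{eq:Gamma} for $\partial_j\log g_{ii}$ determines the tree, forces the substitutions within a block to agree, and then determines the labels. Lastly, $P_v(x_i)=\Delta_i/g_{ii}$.
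\end{proof}

\begin{remark}
Setting $\pi=0$ in \eqref{eq:H} gives the separating coordinates of \cite{BKM} on the real leaf $\Sigma$. These do not always determine the coordinates on $\CC H^n$. For example, take a root of size one with $P_{v_0}=4s^2$ and negative root coordinate. Attach $n-1$ children of size one, all with label~0, and for each child take $P_v=1$ or $P_v=s$. On $H^n$, every such choice gives the standard half-space coordinates, up to reparametrization. On $\CC H^n$, by part (c), the number of constant $P_v$ is invariant under isometries and elementary changes, so we obtain $n$ different systems.
\end{remark}

\section{Conclusion}

Theorems~\ref{th:sep} and~\ref{th:list} complete the solution of Eisenhart's problem for Riemannian symmetric spaces. Up to equivalence, a separating coordinate system on such a space is a product of Kalnins--Miller systems on factors of constant curvature and of systems \eqref{eq:H} on factors $\CC P^n$ and $\CC H^n$. No other factors can occur. By Theorem~\ref{th:diag}, a symmetric space has diagonal coordinates exactly when it has orthogonal separating ones.

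We have not treated indefinite metrics. Positive definiteness enters through the normal form of Theorem~\ref{th:ben}, the compactness of the isotropy group, and Theorem~\ref{th:rank1}. The proof of Theorem~\ref{th:list}(a) does not use it, so \eqref{eq:H} also gives separating coordinates on indefinite complex space forms. We make no claim of completeness there.

Reduction by the ignorable coordinates produces on $S^n$ and $H^n$ the potentials $\theta(ay^{-2})$, $a\in\cA$. The relation of such reductions to nondegenerate superintegrable systems is raised in \cite{BDMN} and \cite[\S8.3]{Problems}, and Frobenius structures enter the theory of those systems in the work of Vollmer \cite{Vollmer}. It would be interesting to compare these structures with the Frobenius algebra $(\cA,\theta)$.

\end{document}
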